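\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\CH{\mathrm{CH}_0}
\def\Rt{\mathcal Z}
\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\dem{\noindent\textbf{Proof. }}
\def\fin{\hspace{0.3cm}$\square$\medskip}
\def\rmk{\noindent\textbf{Remark. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{nota}[theo]{Notation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{sprop}{Proposition}[subsection]
\newtheorem{slemm}[sprop]{Lemma}
\newtheorem{snota}[sprop]{Notation}

\begin{document}

\begin{center}
{\LARGE\textbf{Using sums of squares to decide when the real threefold $x^2+y^2+z^2=u\,p(u)$ has a decomposition of the diagonal.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
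\vspace{0.5cm}

\noindent\textbf{Abstract: }Let $p$ be a positive separable polynomial over a real closed field $R$. Colliot-Th\'el\`ene and Pirutka raised the problem of the universal $\CH$-triviality of the threefold $x^2+y^2+z^2=u\,p(u)$, and proved it for some $p$. Benoist and Pirutka showed that it can fail when $R$ is not archimedean. We solve this problem for every $p$ and every $R$: the answer is a parity condition on the roots of $p$ that are infinitely close to the negative half-line. In particular, over $\R$ all these threefolds are universally $\CH$-trivial, whatever the degree of $p$. The same criterion holds with $2^r-1$ squares in place of three, and the statement over $\R$ holds for any number $m\ge2$ of squares.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a smooth projective geometrically rational variety over $\R$. If $X$ is stably rational over $\R$, then $X(\R)$ is nonempty and connected. For surfaces the converse is a theorem of Comessatti (see \cite{Com}). In dimension three, Benoist and Wittenberg use intermediate jacobians to find examples with connected real locus that are not rational (see \cite{BW}).

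Stable rationality also forces $X$ to be universally $\CH$-trivial, which means that $X$ has an integral decomposition of the diagonal. This property in turn forces the unramified cohomology of $X$ to be constant over every extension of the ground field. So it is natural to ask which real varieties have it.

In 2024, Colliot-Th\'el\`ene and Pirutka study this question for the smooth projective models $X$ of the equation
$$x^2+y^2+z^2=u\,p(u),$$
where $p$ is a positive separable polynomial (see \cite{CP}). These threefolds have connected real locus, and the intermediate jacobian gives no information on them. Let $\Delta$ be the hyperelliptic curve $w^2+t\,p(t)=0$. They show that $X$ is universally $\CH$-trivial if and only if $u-t$ is a sum of four squares in the function field of $X\times\Delta$. They check this condition by two methods. The first applies when the divided difference of $u\,p(u)$ is a positive polynomial, for instance when $p=u^2+au+b$ with $3b\ge a^2$. The second applies when $\Delta$ is an elliptic curve with a suitable complex multiplication. They leave the general case open.

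In the same year, Benoist and Pirutka find polynomials $p$ over a non-archimedean real closed field for which $X$ is not universally $\CH$-trivial (see \cite{BP}).

In this article we determine all the polynomials $p$, over all real closed fields, for which $X$ is universally $\CH$-trivial. The description of zero-cycles by norms that we use is due to Colliot-Th\'el\`ene and Skorobogatov (see \cite{CS}). The function $u-t$ and the use of a divided difference come from \cite{CP}. We add two things. First, the divided difference may be taken after multiplying $u\,p(u)$ by any square, and its sign only matters on a half-plane. Over $\R$ a large even power of $u$ is a suitable square, so the proof in that case is short. Second, when no square is suitable, there is a valuation which prevents $u-t$ from being a sum of four squares.

We do not decide whether the universally $\CH$-trivial members of the family are stably rational.

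\section{Notation.}

Throughout, $R$ is a real closed field and $C=R(i)$. For $z\in C$ the symbols $\re z$, $\im z$, $\overline z$ and $|z|$ have their usual meaning. An element $z\in C$ is \emph{infinitesimal} if $|z|<1/n$ for every integer $n\ge1$. The field $R$ is archimedean if $0$ is its only infinitesimal element. For real closed fields and their valuations we refer to \cite{BCR}. For quadratic forms we refer to \cite{Lam}.

A smooth projective geometrically integral variety $X$ over a field $k$ is \emph{universally $\CH$-trivial} if $\deg:\CH(X_L)\to\Z$ is an isomorphism for every field extension $L/k$. This property depends only on the birational class of $X$ (see \cite{Ful}, Example 16.1.11). When $X$ has a $k$-point $o$, it holds if and only if the generic point of $X$ is rationally equivalent to $o$ on $X_{k(X)}$ (see \cite{ACP}, Lemma 1.3).

\section{Statement of the results.}

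\begin{nota}\label{main-nota}\rm
Let $p\in R[u]$ be a monic separable polynomial of degree $2g$ with no root in $R$, and put $f(u):=u\,p(u)$. Let $m\ge2$ be an integer. We denote by $X$ a smooth projective model of the affine variety
$$x_1^2+\cdots+x_m^2=f(u)$$
and by $\Delta$ the curve $w^2+f(t)=0$. We denote by $\Rt$ the set of the $g$ roots $z\in C$ of $p$ with $\im z>0$. For $z\in\Rt$ we put
$$\varepsilon(z):=\frac{\im z}{|z|}\qquad\text{and}\qquad p_z(u):=(u-z)(u-\overline z).$$
\end{nota}

\begin{defi}\rm
A root $z\in\Rt$ is \emph{critical} if $\re z<0$ and $\varepsilon(z)$ is infinitesimal. The \emph{cluster} of a critical root $z$ is the set of all $z'\in\Rt$ such that
$$\left(\frac{|z'-z|}{\im z}\right)^{n}\le\varepsilon(z)\quad\text{for some integer }n\ge1.$$
\end{defi}

The clusters form a partition of the set of critical roots (see Lemma \ref{partition}).

\begin{theo}\label{main}
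With Notation \ref{main-nota}, consider the following statements.
\begin{enumerate}
\item Every cluster has an even number of elements.
\item There is $h\in R(u)^\times$ such that $fh^2$ has no pole in $R$ and is strictly increasing on $(-\infty,0]$.
\item The variety $X$ is universally $\CH$-trivial.
\item The function $u-t$ is a sum of $m+1$ squares in $R(X\times\Delta)$.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every $m\ge2$. If $m+1$ is a power of $2$, and in particular if $m=3$, the four statements are equivalent.
\end{theo}

\begin{coro}\label{real}
Assume that $R$ is archimedean, for instance $R=\R$. Then $X$ is universally $\CH$-trivial for every $p$ and every $m\ge2$.
\end{coro}
\dem There is no critical root. \fin

\rmk Take $m=3$ and $p=u^2+4u+5$. The divided difference of $f$ takes negative values. The $j$-invariant of $\Delta$ is $-64/25$, so $\Delta$ has no complex multiplication. Thus neither of the two methods recalled in the introduction applies. Statement (2) holds with $h=u$, since the derivative of $u^3p(u)$ is $u^2(5u^2+16u+15)$.

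\begin{coro}\label{nonarch}
Assume that $m+1$ is a power of $2$. Let $e$ and $\eta$ be positive elements of $R$, with $e$ infinitesimal.
\begin{enumerate}
\item If $p=(u-1)^2+e^2$, then $X$ is universally $\CH$-trivial.
\item If $p=(u+1)^2+e^2$, then $X$ is not universally $\CH$-trivial, hence not stably rational.
\item If $p=\big((u+1)^2+e^2\big)\big((u+1)^2+e^2(1+\eta)^2\big)$, then $X$ is universally $\CH$-trivial if and only if $\eta^n\le e$ for some $n\ge1$.
\end{enumerate}
\end{coro}
\dem In the first case no root is critical. In the other two, $z=-1+ie$ is critical and $e^2\le\varepsilon(z)\le e$. In the second case its cluster is $\{z\}$. In the third case the other element $z'$ of $\Rt$ satisfies $|z'-z|/\im z=\eta$. \fin

\section{Zero-cycles and norms.}

\subsection{The method of Colliot-Th\'el\`ene and Skorobogatov.}

\begin{snota}\label{model}\rm
From now on $X$ is the model obtained by gluing the two hypersurfaces
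$$x_1^2+\cdots+x_m^2=f(u)\,x_0^2\qquad\text{and}\qquad x_1^2+\cdots+x_m^2=\tilde u^{2g+2}f(1/\tilde u)\,\tilde x_0^{2}$$
of $\PP^m\times\mathbb A^1$ along $\tilde u=1/u$, $\tilde x_0=u^{g+1}x_0$. It is a hypersurface in a projective bundle over $\PP^1$. It is smooth because $f(u)$ and $\tilde u^{2g+2}f(1/\tilde u)$ are separable polynomials. Each fibre of the projection $\pi:X\to\PP^1$ is either a smooth quadric or a quadric cone whose vertex is a rational point of that fibre. The fibre at infinity is a cone, and we denote its vertex by $o\in X(R)$.

Put $L:=R(X)$. We write $t$ for the coordinate on the base of $\pi:X_L\to\PP^1_L$, so that $u$ and the affine coordinates $x_1,\dots,x_m$ are constants of $L$. The generic point $\delta\in X(L)$ lies above $t=u$. Put $K:=L(t)$. The generic fibre $Q$ of $X_L\to\PP^1_L$ is the quadric over $K$ associated to the form
$$q:=m\langle1\rangle\perp\langle-f(t)\rangle.$$
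We denote by $N_Q$ the subgroup of $K^\times$ generated by the norms from the residue fields $K(y)$ of the closed points $y$ of $Q$.
\end{snota}

The next proposition is a form of the description of zero-cycles on quadric bundles given in \cite{CS} and used in \cite{CP}. We include a proof.

\begin{sprop}\label{criterion}
The variety $X$ is universally $\CH$-trivial if and only if $c\,(u-t)\in N_Q$ for some $c\in L^\times$.
\end{sprop}
\dem We have to decide when $\delta-o$ is rationally equivalent to $0$ on $X_L$. The integral curves of $X_L$ that dominate $\PP^1_L$ are the closures of the closed points $y$ of $Q$. For a function $\gamma\in K(y)^\times$ on such a curve we have $\pi_*\dv(\gamma)=\dv(N_{K(y)/K}\gamma)$. For a function $\gamma$ on a curve contained in a fibre we have $\pi_*\dv(\gamma)=0$ (see \cite{Ful}, Proposition 1.4). Moreover $\pi_*(\delta-o)=\dv(u-t)$.

Assume that $\delta-o$ is rationally equivalent to $0$. Pushing forward, we get $\dv(u-t)=\dv(\beta)$ for some $\beta\in N_Q$. Hence $\beta=c\,(u-t)$ with $c\in L^\times$.

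Conversely, assume that $c\,(u-t)=\prod_jN_{K(y_j)/K}(\gamma_j)$. The cycle
$$D:=\delta-o-\sum_j\dv(\gamma_j)$$
satisfies $\pi_*D=0$. So it is a sum of zero-cycles of degree $0$ on closed fibres of $\pi$. On a smooth quadric of positive dimension, a zero-cycle of degree $0$ is rationally equivalent to $0$, by a theorem of Swan and Karpenko (see \cite{Swan} or \cite{EKM}, \S71). The same holds on a cone, because each closed point other than the vertex is joined to the vertex by a line defined over its residue field. Thus $D$ is rationally equivalent to $0$, and so is $\delta-o$. \fin

\subsection{Some elements of the group of norms.}

The following lemma is classical.

\begin{slemm}\label{values}
Every nonzero value of $q$ over $K$ belongs to $N_Q$.
\end{slemm}
\dem If $q$ is isotropic, then $N_Q=K^\times$. Otherwise, let $\mathbf v$ be a nonzero vector. Choose a plane that contains $\mathbf v$ and a vector on which $q$ is $1$. The restriction of $q$ to this plane is anisotropic and represents $1$, so it is the norm form of a quadratic extension $K'/K$. This binary form defines a closed point of $Q$ with residue field $K'$, and $q(\mathbf v)$ is a norm from $K'$. \fin

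\begin{slemm}\label{halfplane}
Let $\rho\in R(u,t)^\times$ be positive for every ordering of $R(u,t)$ in which $t<0$. Then $\rho\in N_Q$.
\end{slemm}
\dem Consider the Pfister form $\varphi:=\langle1,1,-f(t),-f(t)\rangle$ over $R(u,t)$. Since $p$ is a sum of two squares, $f(t)$ has the sign of $t$ in every ordering. Therefore the $3$-fold Pfister form $\varphi\otimes\langle1,-\rho\rangle$ has signature $0$ in every ordering. By Pfister's local-global principle it is torsion in the Witt ring (see \cite{Lam}, VIII.3.2).

For a function field in two variables over a real closed field, the third power of the fundamental ideal of the Witt ring is torsion-free (Pfister, Elman and Lam; see \cite{EKM}, \S35). Hence $\rho\,\varphi\simeq\varphi$, and $\varphi$ represents $\rho$. This gives $\rho=\sigma_1-f(t)\sigma_2$, where $\sigma_1$ and $\sigma_2$ are sums of two squares in $R(u,t)$.

If $\sigma_2=0$, then $\rho$ is a value of $q$. Otherwise $\sigma_1/\sigma_2$ is a sum of two squares, and
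$$\rho=\sigma_2\cdot\big(\sigma_1/\sigma_2-f(t)\big)$$
is a product of two values of $q$. In both cases Lemma \ref{values} applies. \fin

\begin{sprop}\label{two-three}
Let $h\in R(u)^\times$ be such that $F:=fh^2$ has no pole in $R$ and is strictly increasing on $(-\infty,0]$. Then $X$ is universally $\CH$-trivial.
\end{sprop}
\dem In the field $K$ we have
$$F(u)-F(t)=\sum_{j=1}^m\big(h(u)\,x_j\big)^2-f(t)\,h(t)^2 .$$
So $F(u)-F(t)$ is a nonzero value of $q$, and it belongs to $N_Q$.

Consider the divided difference
$$\rho:=\frac{F(u)-F(t)}{u-t}\in R(u,t)^\times.$$
It is positive at every point $(u_0,t_0)\in R^2$ with $t_0<0$ and $u_0\ne t_0$. For $u_0\le0$ this is the hypothesis. For $u_0>0$ it follows from $F(u_0)\ge0=F(0)>F(t_0)$; here $F(0)=0$ because $F$ has odd order and no pole at $0$. By the Artin--Lang theorem, $\rho$ is positive in every ordering in which $t<0$. Lemma \ref{halfplane} gives $\rho\in N_Q$. Hence $u-t\in N_Q$, and we conclude by Proposition \ref{criterion}. \fin

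\section{How to find an increasing function.}

\subsection{The valuation ring of a critical root.}

\begin{snota}\label{ring}\rm
Let $z$ be a critical root. We put
$$\OO_z:=\{x\in R:\ |x|^n\le1/\varepsilon(z)\text{ for all }n\ge1\}.$$
This set is convex, contains $\Z$ and is stable under products. Since $|x+x'|\le2\max(|x|,|x'|)$, it is a convex subring of $R$. It is therefore a valuation ring with real residue field. Its maximal ideal is
$$\mm_z=\{x\in R:\ |x|^n\le\varepsilon(z)\text{ for some }n\ge1\}.$$
The elements of $\mm_z$ are infinitesimal, and $\varepsilon(z)\in\mm_z$. The cluster of $z$ is the set of the roots of $f$ that lie in the coset
$$z+(\im z)\,(\mm_z+i\,\mm_z).$$
\end{snota}

\begin{slemm}\label{partition}
Let $z'$ be in the cluster of a critical root $z$. Then $z'$ is critical and has the same cluster as $z$.
\end{slemm}
\dem Since $(z'-z)/\im z$ is infinitesimal, the quotients $z'/z$ and $\im z'/\im z$ differ from $1$ by infinitesimals. Hence $z'$ is critical and $\varepsilon(z)/2\le\varepsilon(z')\le2\varepsilon(z)$. It follows that $\varepsilon(z)^2\le\varepsilon(z')$ and $\varepsilon(z')^2\le\varepsilon(z)$, so that $\mm_{z'}=\mm_z$. As $\im z'/\im z$ is a unit of $\OO_z$, the roots $z$ and $z'$ define the same coset in Notation \ref{ring}. \fin

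\subsection{Two bounds on logarithmic derivatives.}

For $G\in R(u)^\times$ we put $\theta(G):=uG'/G$. Let $z\in\Rt$ and $u\in R$. The imaginary part of $(u-z)\overline z$ is $-u\im z$. This gives the inequality
\begin{equation}\label{angle}
\left|\frac{u}{u-z}\right|\le\frac1{\varepsilon(z)} .
\end{equation}

\begin{slemm}\label{noncritical}
Let $z\in\Rt$ be a root that is not critical. There is an integer $M$ such that $|\theta(p_z)|\le M$ on $(-\infty,0]$.
\end{slemm}
\dem We have $\theta(p_z)=2\re\big(u/(u-z)\big)$ on $R$. If $\re z\ge0$, then $|u-z|\ge|u|$ for $u\le0$. If $\re z<0$, then $1/\varepsilon(z)$ is bounded by an integer and we use (\ref{angle}). \fin

\begin{slemm}\label{pair}
Let $z$ and $z'$ be two distinct elements of the same cluster. There is $G\in R(u)^\times$ such that
\begin{itemize}
\item[*] $G/(p_zp_{z'})$ is a square in $R(u)$,
\item[*] $G$ has no pole in $R$ and is positive on $R$,
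\item[*] $|\theta(G)|\le1$ on $R$.
\end{itemize}
\end{slemm}
\dem Put $\varepsilon:=\varepsilon(z)$ and $\eta:=|z-z'|/\im z$. Choose $n\ge1$ with $\eta^n\le\varepsilon$. The element $\eta$ is infinitesimal. Define
$$s:=1-\frac{p_{z'}}{p_z}\in R(u)\qquad\text{and}\qquad \xi:=\frac{z-z'}{u-z}\in C(u).$$
On $R$ we have $1-s=|1+\xi|^2$ and $|\xi|\le\eta$. Inequality (\ref{angle}) gives $|u\xi'|\le\eta/\varepsilon$. So at every point of $R$,
\begin{equation}\label{small}
|s|\le3\eta\qquad\text{and}\qquad|us'|\le3\eta/\varepsilon .
\end{equation}

Let $T(S):=\sum_{j=0}^na_jS^j$, with $a_j:=4^{-j}\binom{2j}{j}\le1$, be the Taylor polynomial of $(1-S)^{-1/2}$. From $2(j+1)a_{j+1}=(2j+1)a_j$ we obtain
$$2(1-S)T'(S)-T(S)=-(2n+1)a_nS^n .$$
Put $G:=(1-s)\,T(s)^2$. Then $G/(p_zp_{z'})=(T(s)/p_z)^2$. By (\ref{small}), the values of $T(s)$ and of $G$ on $R$ differ from $1$ by infinitesimals. Moreover
$$|uG'|=(2n+1)\,a_n\,|T(s)|\,|s|^n\,|us'|\le2(2n+1)\,3^{n+1}\,\frac{\eta^{n+1}}{\varepsilon}\le2(2n+1)\,3^{n+1}\eta .$$
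Thus all the values of $\theta(G)$ on $R$ are infinitesimal. \fin

\begin{sprop}\label{one-two}
Assume that every cluster has an even number of elements. Then there is $h\in R(u)^\times$ such that $fh^2$ has no pole in $R$ and is strictly increasing on $(-\infty,0]$.
\end{sprop}
\dem Split each cluster into pairs, and let $G_1,\dots,G_l$ be the functions given by Lemma \ref{pair} for these pairs. Let $M\ge1$ be an integer for which Lemma \ref{noncritical} holds for all the roots that are not critical. Choose an integer $k\ge0$ with $2k+1>Mg$, and put
$$F:=u^{2k+1}\,G_1\cdots G_l\prod_{z\in\Rt\text{ not critical}}p_z .$$
The quotient $F/f$ is a square in $R(u)$, and $F$ has no pole in $R$. For $u<0$ we have $F(u)/u>0$ and $\theta(F)\ge2k+1-Mg>0$, hence $F'(u)>0$. The mean value theorem, which is valid over $R$, shows that $F$ is strictly increasing on $(-\infty,0]$. \fin

\section{An obstruction when $m+1$ is a power of $2$.}

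In this section $m+1$ is a power of $2$, so that $\psi:=(m+1)\langle1\rangle$ is a Pfister form. Over any field, the nonzero values of $\psi$ form a group (see \cite{Lam}, Chapter X, \S1).

\subsection{From zero-cycles to sums of squares.}

For $m=3$ the next proposition is one half of the criterion of \cite{CP}.

\begin{sprop}\label{three-four}
If $X$ is universally $\CH$-trivial, then $u-t$ is a sum of $m+1$ squares in $R(X\times\Delta)$.
\end{sprop}
\dem Put $E:=R(X\times\Delta)=K\big(\sqrt{-f(t)}\,\big)$, and let $H$ be the group of nonzero values of $\psi$ over $E$. The forms $q$ and $\psi$ are isometric over $E$.

Let $y$ be a closed point of $Q$. The algebra $K(y)\otimes_KE$ is a product of finite extensions $E_j$ of $E$. Over each of them $\psi$ is isotropic, so it represents every element. By Knebusch's norm principle, the norm of a nonzero value of $\psi$ over $E_j$ is a product of values of $\psi$ over $E$ (see \cite{Lam}, VII.5.1). Hence $N_{K(y)/K}(\gamma)=\prod_jN_{E_j/E}(\gamma)$ lies in $H$ for every $\gamma\in K(y)^\times$. So $N_Q\subset H$, and Proposition \ref{criterion} gives $c\in L^\times$ with $c\,(u-t)\in H$.

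It remains to show that $c\in H$. The element $-t=w^2/p(t)$ is a sum of two squares in $E$. Therefore $c\,(1-u/t)\in H$. Since $f$ has odd degree, the field $E=L(\Delta)$ has a place above $t=\infty$ with residue field $L$. This residue field is real, because $X$ is smooth and has an $R$-point. At this place $c\,(1-u/t)$ is a unit with residue $c$. When a unit is written as a sum of squares and the residue field is real, all the terms are integral. Reducing, we see that $c$ is a sum of $m+1$ squares in $L$. \fin

\begin{slemm}\label{descent}
Put $E_0:=R(\Delta)(u)$. Assume that $u-t$ is a sum of $m+1$ squares in $R(X\times\Delta)$. Then there are $A\in E_0$ and a sum of squares $\sigma$ in $E_0$ such that
\begin{equation}\label{key}
A^2+f(u)=(u-t)\,\sigma .
\end{equation}
\end{slemm}
\dem The field $R(X\times\Delta)$ is the function field over $E_0$ of the quadratic form $q_u:=m\langle1\rangle\perp\langle-f(u)\rangle$. Consider the Pfister form
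$$\tau:=\psi\otimes\langle1,-(u-t)\rangle .$$
The field $R(\Delta)$ is real, so $E_0$ has an ordering in which $u<t$. Thus $\tau$ is anisotropic over $E_0$. By hypothesis it becomes isotropic, hence hyperbolic, over $E_0(q_u)$. Both forms represent $1$, so the Cassels--Pfister subform theorem shows that $q_u$ is a subform of $\tau$ (see \cite{Lam}, X.4.5). After cancelling $m\langle1\rangle$, we find that $-f(u)$ is a value of $\langle1\rangle\perp-(u-t)\psi$. This is (\ref{key}). \fin

\subsection{A valuation associated to an odd cluster.}

\begin{sprop}\label{obstruction}
Assume that the cluster of some critical root $z$ has an odd number of elements. Then equation (\ref{key}) has no solution with $A\in E_0$ and $\sigma$ a sum of squares in $E_0$.
\end{sprop}
\dem Write $z=-a+ib$ with $a,b>0$. Let $\nu:R^\times\to\Gamma$ be the valuation with ring $\OO_z$, and let $\kappa$ be its residue field, which is real. We extend $\nu$ to $C$ by $\nu(\zeta):=\nu(|\zeta|)$; the residue field becomes $\kappa(i)$. Since $b/a\le2\varepsilon(z)$, we have $\nu(b)>\nu(a)$.

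\medskip\noindent\textbf{Step 1: a valuation on $R(u,t)$.} Define new variables $y$ and $v$ by
$$u=-a+by\qquad\text{and}\qquad t=-a+v .$$
Order $\Gamma\times\Z$ lexicographically and put
$$\nu\Big(\sum_{j,l}c_{jl}\,y^jv^l\Big):=\min_{c_{jl}\ne0}\big(\nu(c_{jl})+l\,\nu(a),\ l\big).$$
This defines a valuation on $R(u,t)$ with residue field $\kappa(y)$. The same formula defines a valuation on $C(u,t)$. We say that a nonzero element is \emph{even} or \emph{odd} according to the parity of the second coordinate of its valuation. We have $\nu(v)=(\nu(a),1)<(\nu(b),0)=\nu(by)$. So $u-t=by-v$ is odd.

\medskip\noindent\textbf{Step 2: its extension to $E_0$.} For $\zeta\in\Rt$ put $d_\zeta:=\zeta+a\ne0$. Then
$$-f(t)=a\,(1-v/a)\prod_{\zeta\in\Rt}(v-d_\zeta)(v-\overline{d_\zeta}).$$
The element $a$ is a square in $R$, and $\nu(v/a)>0$. The valuations of $v$ and of $d_\zeta$ are different. Hence $(v-d_\zeta)(v-\overline{d_\zeta})$ is the product of either $v^2$ or $|d_\zeta|^2$ by a unit with residue $1$. By Hensel's lemma, $-f(t)$ is a square in the henselization of $R(u,t)$. So $\nu$ extends to $E_0=R(u,t)\big(\sqrt{-f(t)}\,\big)$ with the same value group and the same residue field $\kappa(y)$.

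This residue field is real. The valuation of a nonzero sum of squares of $E_0$ is therefore twice the least valuation of the squared elements. In particular every nonzero sum of squares is even.

\medskip\noindent\textbf{Step 3: the elements $A^2+f(u)$.} Every positive element of $R$ is a square. So we can write $f(u)=\mu^2f_1(y)$, where $\mu\in R^\times$ and $f_1\in\OO_z[y]$ has a nonzero reduction $\overline{f_1}\in\kappa[y]$. The roots of $f_1$ are the elements $(\zeta+a)/b$, where $\zeta$ runs over the roots of $f$ in $C$. By Gauss's lemma, the roots of $\overline{f_1}$, counted with multiplicity, are the residues of those which are integral. Now
$$\frac{\zeta+a}{b}-i=\frac{\zeta-z}{\im z}.$$
Hence the multiplicity of $i$ as a root of $\overline{f_1}$ is the number of elements of the cluster of $z$. This number is odd, so $-\overline{f_1}$ is not a square in $\kappa(y)$.

Let $A\in E_0$ and put $B:=A/\mu$. If $B$ is not a unit, then $\nu(B^2+f_1)=\min(2\nu(B),0)$. If $B$ is a unit, then the residue of $B^2+f_1$ is not zero, because $-\overline{f_1}$ is not a square. In both cases $A^2+f(u)=\mu^2(B^2+f_1)$ is nonzero and even.

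\medskip
By Steps 1 and 2, the right-hand side of (\ref{key}) is either zero or odd. So the two sides cannot be equal. \fin

\section{A proof of Theorem \ref{main}.}

Statements (3) and (4) do not depend on the choice of the smooth projective model, so we may use the one of Notation \ref{model}. For every $m\ge2$, the implication $(1)\Rightarrow(2)$ is Proposition \ref{one-two}, and the implication $(2)\Rightarrow(3)$ is Proposition \ref{two-three}.

Assume now that $m+1$ is a power of $2$. The implication $(3)\Rightarrow(4)$ is Proposition \ref{three-four}. If (4) holds, then Lemma \ref{descent} gives a solution of equation (\ref{key}). By Proposition \ref{obstruction}, no cluster has an odd number of elements. This is statement (1). \fin

\end{document}
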